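\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{c_\Omega}

\begin{document}

\title[Extremals for perturbed Moser--Trudinger inequalities]{Which perturbations of the Moser--Trudinger inequality keep an extremal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the critical Moser--Trudinger inequality with integrand $(1+g(u))e^{u^2}$ on a smooth bounded planar domain, where $g$ vanishes at infinity. Under non-oscillation assumptions on $g$, and outside a borderline case, Thizy determined whether the truncations $g_N$ of $g$ keep an extremal. We give a necessary and sufficient condition, which holds for every continuous $g$ and leaves no borderline case. It is a sign condition on the sum of a radial term and a capacitary term, and we expand both. As applications, we settle the threshold case on every domain, extend the second order threshold of Ibrahim, Masmoudi, Nakanishi and Sani from the disk to every domain, and show that fast oscillations of mean zero can create extremals.
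\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}
Let $\Omega\subset\mathbb R^2$ be a smooth, bounded, connected domain. We give $H^1_0=H^1_0(\Omega)$ the scalar product and the norm
$$\langle u,v\rangle=\frac1{4\pi}\int_\Omega\nabla u\cdot\nabla v\,,\qquad \|u\|^2=\langle u,u\rangle\,.$$
Our only standing assumption on the perturbation $g$ is that
\begin{equation}\label{Hg}
g\in C^0(\mathbb R)\text{ is even}\,,\qquad g>-1\,,\qquad \lim_{t\to+\infty}g(t)=0\,.
\end{equation}
By Moser \cite{Moser}, the supremum
\begin{equation}\tag{$I^g$}
\sup_{u\in H^1_0,\ \|u\|\le1}\int_\Omega(1+g(u))e^{u^2}
\end{equation}
is finite. For $g\equiv0$ it is attained, by Carleson--Chang \cite{CC}, Struwe \cite{Struwe} and Flucher \cite{Flucher}. Pruss \cite{Pruss} showed that a perturbation can destroy all extremals, and Mancini--Martinazzi \cite[Open problem 2]{MM} asked which perturbations do so.

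The main result on general domains is due to Thizy \cite{Thizy}. To recall it, let
$$G_z(y)=\log\frac1{|z-y|^2}+\mathcal H_z(y)$$
be $4\pi$ times the Dirichlet Green's function of $\Omega$, and set
$$R(z)=\mathcal H_z(z)\,,\quad M=\max_\Omega R\,,\quad K_\Omega=\{R=M\}\,,\quad \cO=\pi e^{1+M}\,.$$
We associate with $g$ the quantities
$$h=\log(1+g)\,,\quad f(t)=(1+g(t))(1+t^2)-1-g(0)\,,\quad \Lambda_g=\max_{\|u\|\le1}\int_\Omega f(u)\,,$$
and the truncations $g=g_1\ge g_2\ge\dots$ defined by
$$(1+g_N(t))e^{t^2}=(1+g(t))\left(1+t^2+\varphi_N(t^2)\right),\qquad \varphi_N(t)=\sum_{k>N}\frac{t^k}{k!}\,.$$
The two conclusions of \cite[Theorem 1.1]{Thizy} can be written as follows.
\begin{itemize}
\item[(E)] $(I^{g_N})$ has an extremal for every $N\ge1$. In particular, so does $(I^g)$.
\item[(NE)] $(I^{g_N})$ has no extremal for any sufficiently large $N$.
\end{itemize}
Thizy assumes that $g$ is $C^1$ and that $H(t)=1+g(t)+g'(t)/(2t)$ does not oscillate, in the sense that, as $\gamma\to+\infty$,
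\begin{equation}\label{NonOsc}
\begin{split}
H(\gamma-t/\gamma)&=H(\gamma)\left(1+A(\gamma)t+o(|A(\gamma)|+\gamma^{-4})\right),\\
(t/\gamma)H(t/\gamma)&=B(\gamma)F(t)+o(B(\gamma)+\gamma^{-1})\,.
\end{split}
\end{equation}
Here $A\to0$, $B>0$, $F(t)=\pm t^\kappa$, and the normalized remainders are dominated by $Ce^{\delta t}$ with $\delta<1$; see \cite[(1.5)--(1.6)]{Thizy}. He also assumes that the limit
\begin{equation}\label{Defl}
l=\lim_{\gamma\to+\infty}\frac{\gamma^{-4}+A(\gamma)/2+\cO^{-1}\gamma^{-3}B(\gamma)\max_{z\in K_\Omega}\int_\Omega G_zF(G_z)}{\gamma^{-4}+|A(\gamma)|+\gamma^{-3}B(\gamma)}
\end{equation}
exists. Then (E) holds if $l>0$ or $\Lambda_g\ge\cO$, and (NE) holds if $l<0$ and $\Lambda_g<\cO$.

On the disk, Ibrahim--Masmoudi--Nakanishi--Sani \cite{IMNS} went further. For nonlinearities cut off at bounded heights, they found the threshold
\begin{equation}\label{Apery}
1+g(t)=1-t^{-2}-\left(\tfrac32+2\zeta(3)\right)t^{-4}+O(t^{-6})\,,
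\end{equation}
and they treat continuous nonlinearities by pointwise comparison with it. Additive $L^p$ perturbations are studied by Hashizume \cite{Has} on the disk and by Chen--Jiang--Lu--Zhu \cite{CJLZ} on general domains. Hu--Wu--Zou \cite{HWZ} treat balls in higher dimensions under a condition similar to \eqref{NonOsc}. These works leave the following question open.

\begin{quest}
What decides between \textup{(E)} and \textup{(NE)} if $l=0$, if $l$ does not exist, or if \eqref{NonOsc} fails?
\end{quest}

Our answer uses two functions of a large parameter $\gamma$, which stands for the height of a concentrating function. The first one is independent of $\Omega$:
\begin{equation}\label{DefInf}
\Theta_\infty(\gamma)=\sup_{w\in\mathcal W_\gamma}\log Z(w)\,,\qquad Z(w)=\int_0^\infty(1+g(w))\,e^{w^2-s-1-\gamma^2/2}\,ds\,,
\end{equation}
where $\mathcal W_\gamma$ is the set of nondecreasing $w\in H^1_{loc}([0,\infty))$ with $w(0)=\gamma/2$ and $\int_0^\infty\dot w^2\le1/2$. The second one is a perturbed isocapacitary constant:
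\begin{equation}\label{DefZero}
\Theta_0(\gamma)=\sup_{(v,D)}\log\frac{|D|\,e^{1+\gamma^2/2}}{\cO-\int_\Omega f(v)}\,.
\end{equation}
This supremum runs over the \emph{admissible pairs}: $D\subset\Omega$ is a closed disk of area at least $\pi e^{M-1-\gamma^2/2}$, $v=\gamma/2$ on $D$, and
\begin{equation}\label{Condv}
v\in H^1_0\,,\qquad 0\le v\le\gamma/2\,,\qquad\|v\|^2\le1/2\,.
\end{equation}
We will see that both functions are well defined for large $\gamma$ and tend to $0$. The first depends only on the germ of $g$ at infinity. Up to an error smaller than every power of $1/\gamma$, the second depends only on $\Omega$ and on the germ of $g$ at $0$. We set
$$\Theta=\Theta_0+\Theta_\infty\,.$$

\begin{thm}[Necessary and sufficient condition]\label{Main}
Let $g$ satisfy \eqref{Hg}. Then \textup{(NE)} holds if and only if
\begin{equation}\label{Crit}
\boxed{\ \Lambda_g<\cO\quad\text{and, for some }k>0,\quad\Theta(\gamma)\le-\gamma^{-k}\ \text{ for all large }\gamma.\ }
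\end{equation}
In every other case, \textup{(E)} holds.
\end{thm}

The next two theorems evaluate $\Theta$. Let
$$\ell=\limsup_{\gamma\to+\infty}\gamma^2\Theta(\gamma)\in[-\infty,+\infty]\,.$$
By Theorem \ref{Main}, $\ell>0$ implies (E), while $\ell<0$ and $\Lambda_g<\cO$ imply (NE). Define
\begin{gather*}
P(\gamma)=\max_{z\in\Omega}\left(R(z)-M+\frac1{\cO}\int_\Omega f\Big(\frac{G_z}\gamma\Big)\right),\qquad k_\gamma(t)=h\Big(\gamma+\frac{1-t}\gamma\Big)\,,\\
\bar h(\gamma)=\int_0^\infty k_\gamma(t)e^{-t}dt\,,\qquad Q(\gamma)=\frac14\int_0^1\frac{(k_\gamma(t)-\bar h(\gamma))^2}{t+\omega(\gamma)}\,dt\,,
\end{gather*}
where $\omega$ is a regular majorant of the local oscillation of $h$:
$$\omega(\gamma)=\gamma^{-3/2}+\sup\left\{\min\big(1,(\beta/\gamma)^{3/2}\big)\,|h(t)-h(\beta)|\ :\ \beta\ge1,\ |t-\beta|\le1/\beta\right\}.$$
Under \eqref{Hg}, $\omega$ decreases to $0$ and $\gamma^{3/2}\omega(\gamma)$ is nondecreasing.

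\begin{thm}[First order]\label{First}
Let $g$ satisfy \eqref{Hg} and be $C^1$ near $0$. Then
\begin{equation}\label{Rough}
\limsup_{\gamma\to+\infty}\gamma^2(P+\bar h)\ \le\ \ell-1\ \le\ \limsup_{\gamma\to+\infty}\gamma^2(P+h)\,,
\end{equation}
and, for some constant $C$,
\begin{equation}\label{Fine}
\limsup_{\gamma\to+\infty}\gamma^2(P+\bar h+Q-C\omega^2)\le\ell-1\le\limsup_{\gamma\to+\infty}\gamma^2(P+\bar h+Q+C\omega^2)\,.
\end{equation}
In particular, if $\sup_{|t-\gamma|\le1/\gamma}|g(t)-g(\gamma)|=o(1/\gamma)$, then
\begin{equation}\label{Formula}
\boxed{\ \ell=1+\limsup_{\gamma\to+\infty}\gamma^2\left(P(\gamma)+\bar h(\gamma)+Q(\gamma)\right).\ }
\end{equation}
\end{thm}

Estimate \eqref{Rough} already recovers Thizy's theorem (Remark \ref{RemThizy}). Formula \eqref{Formula} applies, for instance, when $g$ is the sum of a function whose derivative tends to $0$ and of an arbitrary continuous $o(1/t)$ term. In its assumption, $o(1/\gamma)$ cannot be replaced by $O(1/\gamma)$ (Remark \ref{RemSpike}).

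\begin{thm}[Second order]\label{Second}
Let $g$ satisfy \eqref{Hg} and
\begin{align}
f(t)&=p_1t^2+p_2t^4+o(t^4)&&\text{as }t\to0\,,\label{Expf}\\
h(t)&=a_1t^{-2}+a_2t^{-4}+o(t^{-4})&&\text{as }t\to+\infty\,.\label{Exph}
\end{align}
Then
$$\Theta(\gamma)=\max_{z\in\Omega}\left(R(z)-M+\frac{1+a_1+W_1(z)}{\gamma^2}+\frac{2+2\zeta(3)+a_2+W_2(z)}{\gamma^4}\right)+o(\gamma^{-4})\,,$$
where $W_1(z)=\frac{p_1}{\cO}\int_\Omega G_z^2$ and
$$W_2(z)=\frac{W_1(z)^2}2+\frac{p_2}{\cO}\int_\Omega G_z^4+\frac{p_1^2}{\cO^2}\iint_{\Omega\times\Omega}G_z(x)G_x(y)G_z(y)\,dx\,dy\,.$$
\end{thm}

If $p_1=p_2=0$, both coefficients vanish exactly for the coefficients in \eqref{Apery}. So this threshold is the same on every domain.

In the following corollaries, $g$ satisfies \eqref{Hg} and is constant near $0$, and
$$a_*=1+\frac{1+g(0)}{\cO}\max_{z\in K_\Omega}\int_\Omega G_z^2\,.$$
On a disk with $g(0)=0$, we have $a_*=1+2/e$. The first corollary includes the case $a=a_*$, in which $l=0$.

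\begin{cor}[The threshold case]\label{CorBorder}
Assume that $g(t)=-at^{-2}$ for large $t$ and that $\Lambda_g<\cO$. Then \textup{(E)} holds if \fbox{$a\le a_*$}, and \textup{(NE)} holds if \fbox{$a>a_*$}.
\end{cor}

\begin{cor}[Oscillating perturbations]\label{CorOsc}\leavevmode
\begin{enumerate}
\item If $g(t)=t^{-2}(-a+b\sin(t^p))$ for large $t$, then $\ell-(a_*-a)$ equals $|b|$ for $0<p<2$, equals $|b|/\sqrt5$ for $p=2$, and equals $0$ for $p>2$.
\item If $g(t)=-\dfrac a{t^2}+\dfrac{b\sin(t^3)}{t\sqrt{\log t}}$ for large $t$, then $\ell=a_*-a+\dfrac{b^2}8$.
\end{enumerate}
\end{cor}

In case (2), the oscillation does not contribute to the average $\bar h$ at order $\gamma^{-2}$. It still creates extremals, through the quadratic term $Q$.

Let us state what is not proved here. The function $\Theta$ is defined variationally, and we compute it only to the orders above. Also, under \eqref{Crit} we do not decide the case of small $N$, which depends on the values of $g$ between $0$ and infinity (see however Remark \ref{RemGerm}).

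The proofs use no Euler--Lagrange equation. The truncations $g_N$ and the quantity $\Lambda_g$ come from \cite{Thizy}, and the comparison with the level $\cO$ from \cite{CC,Flucher}. The splitting of the energy into two halves is taken from \cite{IMNS}, where the constant $2\zeta(3)$ was found by linearization. Capacities are related to the Robin function in \cite{Flucher,FGM}. The radial part rests on an exact identity derived from the Gibbs variational principle, which also underlies the dual form of Onofri's inequality \cite{Beckner,CL}. See Li--Sun \cite{LS} for a dual approach to the Moser--Trudinger inequality.

In Section \ref{SProofs}, we deduce the above results from three propositions. Section \ref{SCap} deals with $\Theta_0$, Section \ref{SRed} with the reduction to $\Theta$, and Appendix \ref{App} with $\Theta_\infty$. Below, $\gamma$ is always large, $\sigma=\gamma^2/2$, and $c,C$ are positive constants independent of $\gamma$.

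\section{Proof of the main results}\label{SProofs}
We first derive the corollaries from the theorems. In both, $f(t)=p_1t^2$ near $0$ with $p_1=1+g(0)>0$. Hence $\gamma^2P(\gamma)\to\max_{K_\Omega}W_1=a_*-1$.

\begin{proof}[Proof of Corollary \ref{CorBorder}]
By \eqref{Rough}, $\ell=a_*-a$, so only $a=a_*$ remains. Choose $z\in K_\Omega$ with $a=1+W_1(z)$. Let $\nu=p_1/\cO$, and let $\mathsf G$ be the positive operator on $L^2(\Omega)$ with kernel $G$. We apply Theorem \ref{Second} with $a_1=-a$, $a_2=-a^2/2$ and $p_2=0$. At $z$, the coefficient of $\gamma^{-2}$ vanishes, and that of $\gamma^{-4}$ is
$$\tfrac32+2\zeta(3)-\nu\big(G_z,(1-\nu\mathsf G)G_z\big)_{L^2}\,.$$
Since $1-y\le(1+y/2)^{-2}$ for $y\ge0$, the scalar product is at most $\int_\Omega U^2$, where $U=(1+\nu\mathsf G/2)^{-1}G_z$. This function vanishes on $\partial\Omega$ and solves $-\operatorname{div}\nabla U+2\pi\nu U=4\pi\delta_z$. By the maximum principle, it lies between $0$ and the decaying solution in $\mathbb R^2$. By Plancherel's formula,
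$$\int_\Omega U^2\le\int_{\mathbb R^2}\frac{4\,d\xi}{(|\xi|^2+2\pi\nu)^2}=\frac2\nu\,.$$
Thus $\liminf\gamma^4\Theta(\gamma)\ge2\zeta(3)-\frac12>0$, and Theorem \ref{Main} gives (E).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorOsc}]
In both cases, $h=g+o(t^{-2})$ and \eqref{Formula} applies. In case (1), $\omega=O(\gamma^{-3/2})$, so $Q=o(\gamma^{-2})$. On bounded sets of $t$, the phase $(\gamma+(1-t)/\gamma)^p$ has derivative $-(p+o(1))\gamma^{p-2}$. Hence, up to $o(1)$, $\gamma^2\bar h+a$ equals $b\sin(\gamma^p)$ if $p<2$, equals $b\operatorname{Im}\big(e^{i(\gamma^2+2)}/(1+2i)\big)$ if $p=2$, and vanishes if $p>2$.

In case (2), we may assume that $b\ne0$. Then $\omega$ is comparable to $\gamma^{-1}(\log\gamma)^{-1/2}$, and the phase has derivative $-(3+o(1))\gamma$ for $0\le t\le\gamma$. Integration by parts gives $\gamma^2\bar h\to-a$. It also shows that the squared sine may be replaced by $1/2$ on $[1/\gamma,1]$, so that
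\[
Q(\gamma)=\frac{b^2+o(1)}{4\gamma^2\log\gamma}\left(\frac12\int_{1/\gamma}^1\frac{dt}t+O(\log\log\gamma)\right)=\frac{b^2+o(1)}{8\gamma^2}\,.\qedhere
\]
\end{proof}

Maximizing in $(I^{g_N})$ amounts to maximizing
$$J_N(u)=\int_\Omega\Psi_N(u)\,,\qquad\Psi_N(t)=f(t)+(1+g(t))\varphi_N(t^2)\,.$$
The next proposition, proved in Section \ref{SRed}, is the key to Theorem \ref{Main}. Its two bounds have the same order, and this order increases with $N$. That is why no borderline case is left.

\begin{prop}\label{PropRed}
Let $g$ satisfy \eqref{Hg}. Then $\Theta(\gamma)\to0$, and for every $N\ge1$ there is $C_N>0$ with the following properties.
\begin{enumerate}
\item For every large $\gamma$, there is $u$ with $\|u\|\le1$ and
$$J_N(u)-\cO\ge(\cO+o(1))\Theta(\gamma)+C_N^{-1}\gamma^{-2N-2}\,.$$
\item If $\|u_j\|\le1$, $u_j\rightharpoonup0$ and $\liminf J_N(u_j)\ge\cO$, there are $\gamma_j\to+\infty$ such that, for large $j$,
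$$J_N(u_j)-\cO\le(\cO+o(1))\Theta(\gamma_j)+C_N\gamma_j^{-2N-2}\,.$$
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{Main}]
We use Lions' theorem \cite[Theorem I.6]{Lions}: if $\|u_j\|\le1$ and $u_j\rightharpoonup u\ne0$, then $e^{u_j^2}$ is bounded in $L^p$ for some $p>1$. In that case, $J_N(u_j)\to J_N(u)$.

Let $S_N=\sup_{\|u\|\le1}J_N(u)$. By Proposition \ref{PropRed}(1), $S_N\ge\cO$. If $S_N>\cO$, then by Proposition \ref{PropRed}(2) no maximizing sequence converges weakly to $0$, so $S_N$ is attained.

Assume that \eqref{Crit} fails, and fix $N$. If $\Lambda_g\ge\cO$, a maximizer $u$ for $\Lambda_g$ is nonzero, so $J_N(u)>\Lambda_g\ge\cO$. Otherwise $\Theta(\gamma)>-\gamma^{-2N-3}$ for arbitrarily large $\gamma$, and Proposition \ref{PropRed}(1) gives $S_N>\cO$. Thus (E) holds.

Assume now that \eqref{Crit} holds and that $S_N$ is attained at some $u_N$ for infinitely many $N$. For fixed $n$ and $N\ge n$, we have $J_n(u_N)\ge J_N(u_N)\ge\cO$. Along a subsequence, $u_N\rightharpoonup u$. If $u\ne0$, then $J_n(u)\ge\cO$ for all $n$. Letting $n\to\infty$, we get $\int_\Omega f(u)\ge\cO>\Lambda_g$, which is impossible. So $u=0$. We fix $n$ with $2n+2>k$ and apply Proposition \ref{PropRed}(2) to $J_n$. It gives $J_n(u_N)<\cO$ for large $N$, a contradiction. Thus (NE) holds.
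\end{proof}

The next two propositions are proved in Section \ref{SCap} and Appendix \ref{App} respectively.

\begin{prop}\label{PropZero}
Under \eqref{Hg}, $\Theta_0(\gamma)\to0$. Moreover:
\begin{enumerate}
\item if $g$ is $C^1$ near $0$, then $\Theta_0(\gamma)=P(\beta)+o(\gamma^{-2})$ uniformly for $|\beta-\gamma|\le1$;
\item under \eqref{Expf}, $\Theta_0(\gamma)=\max_\Omega\left(R-M+\gamma^{-2}W_1+\gamma^{-4}W_2\right)+o(\gamma^{-4})$.
\end{enumerate}
\end{prop}

\begin{prop}\label{PropInf}
Under \eqref{Hg}, $\Theta_\infty(\gamma)\to0$. Moreover:
\begin{enumerate}
\item as $\beta\to+\infty$,
$$\sup_{|\gamma-\beta|\le1}\Theta_\infty(\gamma)\ge\bar h(\beta)+\max\big(0,Q(\beta)-C\omega(\beta)^2\big)+(1+o(1))\beta^{-2}\,;$$
\item both for $\Phi=h$ and for $\Phi=\bar h+Q+C\omega^2$,
$$\Theta_\infty(\gamma)\le\sup_{|\beta-\gamma|\le1}\Phi(\beta)+(1+o(1))\gamma^{-2}\,;$$
\item under \eqref{Exph}, $\Theta_\infty(\gamma)=h(\gamma)+\gamma^{-2}+(2+2\zeta(3))\gamma^{-4}+o(\gamma^{-4})$.
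\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{First} and \ref{Second}]
Adding Proposition \ref{PropZero}(1) to Proposition \ref{PropInf}(1)--(2) gives \eqref{Rough} and \eqref{Fine}. The assumption of \eqref{Formula} implies that $\omega=o(1/\gamma)$. Theorem \ref{Second} is the sum of Propositions \ref{PropZero}(2) and \ref{PropInf}(3).
\end{proof}

\begin{rem}\label{RemThizy}
Under the assumptions of \cite{Thizy}, $\ell$ has the sign of $l$ whenever $l\ne0$. Indeed, let $\mathsf d$ be the denominator in \eqref{Defl}. Integrating $[(1+g)e^{t^2}]'=2tHe^{t^2}$ and using \eqref{NonOsc}, we get $1+g(\gamma)=H(\gamma)(1+A/2+o(\mathsf d))$. Hence $h'(\gamma)=-\gamma(A+o(\mathsf d))$. Also $f'=2tH+t^2g'$. So $\Phi_z(\gamma)=\gamma^{-2}+h(\gamma)+\cO^{-1}\int_\Omega f(G_z/\gamma)$ satisfies
$$-\frac{\Phi_z'(\gamma)}{2\gamma}=\gamma^{-4}+\frac{A(\gamma)}2+\frac{B(\gamma)}{\cO\gamma^3}\int_\Omega G_zF(G_z)+o(\mathsf d)\,,$$
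locally uniformly in $z$. We integrate from $\gamma$ to infinity. If $l>0$, we get $\Phi_z\ge c\gamma^{-2}$ for some $z\in K_\Omega$. If $l<0$, we get $\Phi_z\le-c\gamma^{-2}$ for all $z$ near $K_\Omega$. Since $P$ varies by $o(\gamma^{-2})$ on $[\gamma-1,\gamma+1]$, the claim follows from \eqref{Rough}.
\end{rem}

\begin{rem}\label{RemGerm}
If $\ell>0$, every perturbation which satisfies \eqref{Hg} and equals $g$ near $0$ and near infinity has an extremal. If $\ell<0$, one of them has none. To see this, take such perturbations $\tilde g_n\le g$ decreasing pointwise to $-1$ on $(0,\infty)$, and repeat the last paragraph of the proof of Theorem \ref{Main}. Their extremals would converge weakly to $0$ and satisfy $J_1\ge\cO$, against Proposition \ref{PropRed}(2).
\end{rem}

\section{Capacitary analysis of the lower half}\label{SCap}
We write $B_z(r)$ for the open disk of center $z$ and radius $r$. If its closure lies in $\Omega$, we set
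$$G_{z,r}=\log\frac1{\max(|\cdot-z|,r)^2}+\mathcal H_z\,.$$
Then $\langle u,G_{z,r}\rangle$ is the mean of $u$ on $\partial B_z(r)$. In particular, $\|G_{z,r}\|^2=\log r^{-2}+R(z)$.

The capacitary potential $\psi$ of a disk $D$ in a concentric disk $D'$ satisfies $\|\psi\|^{-2}=\log(|D'|/|D|)$. By symmetrization, $\psi$ has the least norm among the functions of $H^1_0(D')$ that are at least $1$ on a set of area $|D|$.

Let $K=\{R\ge M-1\}$, a compact subset of $\Omega$. For $1\le p<\infty$, since $G_z\notin H^1_0$,
\begin{equation}\label{Compact}
\{G_z+\phi:z\in K,\ \|\phi\|\le1\}\text{ is a compact subset of }L^p(\Omega)\setminus\{0\}\,.
\end{equation}
Since $f$ is continuous, $f(0)=0$ and $|f(t)|\le C(1+t^2)$, the integral in
$$\mathcal F_\gamma(z,\phi)=R(z)-M-\|\phi\|^2-\log\left(1-\frac1{\cO}\int_\Omega f\Big(\frac{G_z+\phi}\gamma\Big)\right)$$
tends to $0$ uniformly for $z\in K$ and $\|\phi\|\le1$. We will often use that, on a set of area $O(e^{-c\gamma^2})$, a function whose $L^2$ norm grows at most like a power of $\gamma$ has integral $o(e^{-\gamma})$.

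\begin{lem}\label{LemGreen}\leavevmode
\begin{enumerate}
\item Let $(v,D)$ be admissible, and let $z$ be the center of $D$. Then $z\in K$, $|D|\le\pi e^{M-\sigma}$, and $\gamma v=G_z+\phi$ in $\Omega\setminus D$ for some $\phi$ with $\|\phi\|\le1$. The logarithm in \eqref{DefZero} is at most $\mathcal F_\gamma(z,\phi)+e^{-\gamma}$.
\item Let $R(z)\ge M-1/2$, and let $\phi\in C^1(\bar\Omega)\cap H^1_0$ satisfy $\|\phi\|_{C^1}\le1$ and $\|\phi\|\le1/2$. Then
$$\Theta_0(\gamma)\ge\mathcal F_\gamma(z,\phi)-C\gamma^{-2}\|\phi\|_{C^1}^2-e^{-\gamma}\,.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\rho$ be the radius of $D$ and $\phi=\gamma v-G_{z,\rho}$. Since $\|\gamma v\|^2\le\sigma=\langle\gamma v,G_{z,\rho}\rangle$, we have $\|\phi\|^2\le-\sigma+\log\rho^{-2}+R(z)$. Hence
$$-1\le\log\big(|D|e^{1+\sigma}/\cO\big)\le R(z)-M-\|\phi\|^2\,,$$
and all the claims follow.

(2) Let $r=e^{-\sigma/4}$. Let $\chi$ be a cut-off function supported in $B_z(2r)$, with $\chi=1$ on $B_z(r)$ and $|\nabla\chi|\le2/r$. Set
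$$U=G_{z,r}+\phi-\chi\,\big(\mathcal H_z+\phi-R(z)-\phi(z)\big)\,.$$
The last term has norm $O(r)$. On $B_z(r)$, $U$ equals the constant $\alpha=\sigma/2+R(z)+\phi(z)$. Moreover
$$\|U\|^2=\alpha+\kappa\,,\qquad\kappa=\phi(z)+\|\phi\|^2+O(\gamma r)\,.$$
Let $\lambda=(\sigma-\alpha)^2/(\sigma-\alpha-\kappa)=\sigma-\alpha+\kappa+O(\kappa^2/\sigma)$. Let $D$ be the closed disk of center $z$ and area $\pi r^2e^{-\lambda}$, and let $\psi$ be its capacitary potential in $B_z(r)$. Define $v$ by $\gamma v=|U|+(\sigma-\alpha)\psi$. Then $0\le\gamma v\le\sigma$, $\gamma v=\sigma$ on $D$, $\|\gamma v\|^2=\sigma$, and
$$\log\big(|D|e^{1+\sigma}/\cO\big)=R(z)-M-\|\phi\|^2+O(\gamma r+\kappa^2/\sigma)\ge-1\,.$$
So $(v,D)$ is admissible. We conclude because $f$ is even and $\gamma v=|G_z+\phi|$ outside $B_z(2r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropZero}]
Lemma \ref{LemGreen}, with $z\in K_\Omega$ and $\phi=0$ in its part (2), gives $\Theta_0\to0$.

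(1) Here $f'(0)=0$. Let $U,\tilde U$ be bounded in every $L^p$, $p<\infty$. The set where $|U|+|\tilde U|>\sqrt\gamma$ has area $O(\gamma^{-n})$ for all $n$. Using the mean value theorem off this set, we get
\begin{equation}\label{Lip}
\int_\Omega|f(U/\gamma)-f(\tilde U/\gamma)|\le o(\gamma^{-1})\|U-\tilde U\|_{L^1}+O(\gamma^{-3})\,.
\end{equation}
In particular, the integral in $\mathcal F_\gamma$ is $o(\gamma^{-1})$, and
$$\mathcal F_\gamma(z,\phi)=R(z)-M+\frac1{\cO}\int_\Omega f(G_z/\gamma)-\|\phi\|^2+o(\gamma^{-1})\|\phi\|+o(\gamma^{-2})\,.$$
This is at most $P(\gamma)+o(\gamma^{-2})$. Equality holds for $\phi=0$ at a maximum point $z$ in the definition of $P$, and $R(z)\to M$ at such points. Lemma \ref{LemGreen} gives $\Theta_0=P+o(\gamma^{-2})$. Finally, \eqref{Lip} with $U=G_z$ and $\tilde U=\gamma G_z/\beta$ gives $P(\beta)=P(\gamma)+o(\gamma^{-2})$.

(2) Let $\phi_z=p_1\cO^{-1}\gamma^{-2}\int_\Omega G_y(\cdot)G_z(y)\,dy$. By elliptic regularity, $\|\phi_z\|_{C^1}=O(\gamma^{-2})$. Also $\langle\phi_z,\phi\rangle=p_1\cO^{-1}\gamma^{-2}\int_\Omega G_z\phi$, so $\gamma^4\|\phi_z\|^2$ is the last term of $W_2(z)$. Using \eqref{Expf} and \eqref{Compact}, we expand the logarithm and complete the square:
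\begin{align*}
\mathcal F_\gamma(z,\phi)={}&R(z)-M+\gamma^{-2}W_1(z)+\gamma^{-4}W_2(z)-\|\phi-\phi_z\|^2\\
&+O\big(\gamma^{-2}\|\phi\|^2+\gamma^{-4}\|\phi\|\big)+o(\gamma^{-4})\,.
\end{align*}
The $O(\cdot)$ term is at most $\|\phi-\phi_z\|^2+o(\gamma^{-4})$ in absolute value. We conclude by Lemma \ref{LemGreen}, with $\phi=\phi_z$ in its part (2).
\end{proof}

The last lemma of this section replaces an arbitrary level set by a disk, at an exponentially small cost.

\begin{lem}\label{LemRound}
Let $v$ satisfy \eqref{Condv}, and assume that $v=\gamma/2$ on a set $E$ with $|E|\ge\frac\pi2e^{M-\sigma}$. For large $\gamma$, there is an admissible pair $(\tilde v,D)$ such that $|D|\ge(1-e^{-\gamma})|E|$ and $\tilde v=v$ outside a disk of radius $e^{-\sigma/20}$.
\end{lem}

\begin{proof}
Set $V=\gamma v$ and $r=e^{-\sigma/10}$. Let $\nu$ be a probability measure on $E$ with bounded density. Then $\sigma=\langle V,\int G_y\,d\nu(y)\rangle$ and $\|V\|^2\le\sigma$. By the Cauchy--Schwarz inequality,
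\begin{equation}\label{Energy}
\iint G_x(y)\,d\nu(x)\,d\nu(y)\ge\sigma\,.
\end{equation}
Let $\nu_X$ be the uniform probability measure on a set $X$. Since $G_x(y)\le\log|x-y|^{-2}+C$, rearrangement gives
\begin{equation}\label{Pot}
\int G_x\,d\nu_X\le\log(1/|X|)+C\qquad\text{for all }x\in\Omega\,.
\end{equation}

\noindent\textbullet~(1) \emph{Almost all of $E$ lies in a small disk.} By \eqref{Energy}, there is $z\in E$ with $\int G_z\,d\nu_E\ge\sigma$. Let $E_1=E\cap B_z(r)$ and $a=|E_1|/|E|$. Outside $B_z(r)$ we have $G_z\le\sigma/5+C$. So \eqref{Pot} gives $\sigma\le a\sigma+(1-a)\sigma/5+C$, and $a\ge1/2$. Let $E_2=E\setminus B_z(2r)$. If $|E_2|\ge r|E|$, then for $\nu=(\nu_{E_1}+\nu_{E_2})/2$ the left side of \eqref{Energy} is at most
$$\tfrac14\left(1+\tfrac{11}{10}+\tfrac25\right)\sigma+C<\sigma\,,$$
which is impossible. Hence $E'=E\cap B_z(2r)$ satisfies $|E'|\ge(1-r)|E|$.

\smallskip
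\noindent\textbullet~(2) \emph{The point $z$ stays away from $\partial\Omega$.} Apply \eqref{Energy} to $\nu_{E'}$. The logarithmic part of the kernel contributes at most $\sigma+C$, so $\sup_{x,y\in E'}\mathcal H_x(y)\ge-C$. On the other hand, $\mathcal H_x(y)\to-\infty$ when $x$ and $y$ tend to the same point $x_0\in\partial\Omega$. Indeed, for $|x-x_0|\le\delta$, $\mathcal H_x$ lies below the harmonic extension of $2\log(|\cdot-x_0|+\delta)$. Thus $d(z,\partial\Omega)\ge c$.

\smallskip
\noindent\textbullet~(3) \emph{Local symmetrization.} Let $D'=B_z(\sqrt r)$. Write $V=V_0+V_1$, with $V_1\in H^1_0(D')$ and $V_0$ harmonic in $D'$. Then $V_0$ is orthogonal to $H^1_0(D')$, and $0\le V_0\le\sigma$. Hence $|V_0-V_0(z)|\le\delta:=C\sigma\sqrt r$ on $B_z(2r)$. Moreover $V_0(z)=\langle V,G_{z,\sqrt r}\rangle\le\sigma/2$.

Set $\alpha=\sigma-V_0(z)\ge\sigma/2$ and $\lambda=\log(|D'|/|E'|)\in(0,\sigma]$. Since $V_1\ge\alpha-\delta$ on $E'$, we have $\|V_1\|^2\ge(\alpha-\delta)^2/\lambda$. Let $D$ be the closed disk of center $z$ with
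$$\log\frac{|D'|}{|D|}=\lambda\,\frac{(\alpha+\delta)^2}{(\alpha-\delta)^2}=\lambda+O(\delta)\,,$$
and let $\psi$ be its capacitary potential in $D'$. Then $\|(\alpha+\delta)\psi\|\le\|V_1\|$. Since $|D|<|E'|$, we have $D\subset B_z(2r)$, so $V_0+(\alpha+\delta)\psi\ge\sigma$ on $D$. The function $\tilde v=\gamma^{-1}\min(V_0+(\alpha+\delta)\psi,\sigma)$ has the required properties.
\end{proof}

\section{Proof of Proposition \ref{PropRed}}\label{SRed}
By Propositions \ref{PropZero} and \ref{PropInf}, $\Theta\to0$. If $D$ has center $z$ and radius $\rho$, and if $u(y)=w(\log(\rho^2/|y-z|^2))$ in $D$ with $w\in\mathcal W_\gamma$, then
\begin{equation}\label{Radial}
\frac1{4\pi}\int_D|\nabla u|^2=\int_0^\infty\dot w^2\,,\qquad\int_D(1+g(u))e^{u^2}=|D|e^{1+\sigma}Z(w)\,.
\end{equation}
By Lemma \ref{LemGreen}(1) and \eqref{Compact}, the admissible pairs satisfy, uniformly,
\begin{equation}\label{Lp}
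\int_\Omega f(v)=o(1)\,,\qquad c_p\gamma^{-p}\le\int_{\Omega\setminus D}v^p\le C_p\gamma^{-p}\quad(1\le p<\infty)\,.
\end{equation}

\noindent\textbullet~(1) Choose $w$ and $(v,D)$ within $e^{-\gamma}$ of the suprema \eqref{DefInf} and \eqref{DefZero}. Let $u=v$ outside $D$, and define $u$ from $w$ in $D$ as above. Then $\|u\|\le1$. We have $\Psi_N(t)=(1+g(t))e^{t^2}+O(1+t^{2N})$ and $\Psi_N(t)\ge f(t)+ct^{2N+2}$. Using the first relation in $D$ and the second outside $D$, we get from \eqref{Radial} and \eqref{Lp} that
\begin{align*}
J_N(u)-\cO&\ge\int_\Omega f(v)+|D|e^{1+\sigma}Z(w)-\cO+c\gamma^{-2N-2}-Ce^{-\gamma}\\
&\ge\Big(\cO-\int_\Omega f(v)\Big)\big(e^{\Theta(\gamma)}-1\big)+c\gamma^{-2N-2}-Ce^{-\gamma}\,.
\end{align*}
This proves part (1).

\smallskip
\noindent\textbullet~(2) We may replace $u_j$ by $|u_j|$. Since $u_j\to0$ in $L^2$ and $\liminf J_N(u_j)>0$, no subsequence of $e^{u_j^2}$ is bounded in $L^p$ for any $p>1$. By Moser's inequality, $\|u_j\|^2>1/2$ for large $j$. So there is $\gamma=\gamma_j$ such that $v=\min(u_j,\gamma/2)$ satisfies $\|v\|^2=1/2$. Then $\|u_j-v\|^2\le1/2$. If $\gamma_j$ were bounded along a subsequence, $e^{u_j^2}$ would be bounded in $L^{3/2}$ along it. Hence $\gamma_j\to+\infty$.

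Let $E=\{u_j>\gamma/2\}$. We symmetrize $u_j-v$ and use \eqref{Radial}. Since $\Psi_N(t)\le(1+g(t))e^{t^2}$, we obtain
\begin{equation}\label{Split}
J_N(u_j)\le\int_{\Omega\setminus E}\Psi_N(v)+|E|\,e^{1+\sigma+\Theta_\infty(\gamma)}\,.
\end{equation}
The integral tends to $0$, because $v\to0$ in $L^2$ and $e^{v^2}$ is bounded in $L^2$. Therefore $\liminf|E|e^\sigma\ge\pi e^M$, and Lemma \ref{LemRound} provides a pair $(\tilde v,D)$. In particular $|E|=O(e^{-\sigma})$, and \eqref{Lp} for $\tilde v$ gives $\|v\|_{L^p}=O(1/\gamma)$ for all $p<\infty$. It follows that
$$\int_\Omega\varphi_N(v^2)\le\int_\Omega v^{2N+2}e^{v^2}\le\|v^{2N+2}\|_{L^2}\|e^{v^2}\|_{L^2}\le C\gamma^{-2N-2}\,.$$
Now \eqref{Split} and the definition of $\Theta_0$ give
\begin{align*}
J_N(u_j)-\cO&\le\int_\Omega f(\tilde v)+|D|e^{1+\sigma+\Theta_\infty(\gamma)}-\cO+C\gamma^{-2N-2}\\
&\le\Big(\cO-\int_\Omega f(\tilde v)\Big)\big(e^{\Theta(\gamma)}-1\big)+C\gamma^{-2N-2}\,.
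\end{align*}
This proves part (2).\qed

\appendix
\section{Radial analysis}\label{App}
We prove Proposition \ref{PropInf}, starting with three elementary formulas.

\smallskip
\noindent\emph{An entropy identity.} Let $w\in\mathcal W_\gamma$ and $\beta>0$. Let $m$ be a bounded, positive, exponentially decaying probability density on $[0,\infty)$. Set $q(s)=\int_s^\infty m$ and
$$\mathcal D=1+\int_0^\infty\left[(\beta\dot w-q)^2+q(1-q)+m\log m\right]ds\,.$$
Jensen's inequality gives $\log Z(w)\ge\int(h(w)+w^2-s-\log m)m\,ds-1-\sigma$. We insert $w^2=(w-\beta)^2+2\beta w-\beta^2$, $\int wm=\gamma/2+\int\dot wq$ and $\int sm=\int q$. Completing the square, we get
\begin{equation}\label{Id}
\log Z(w)\ge\int_0^\infty\big[h(w)+(w-\beta)^2\big]m\,ds-\frac{(\beta-\gamma)^2}2-\beta^2\Big(\frac12-\int_0^\infty\dot w^2\Big)-\mathcal D\,.
\end{equation}
\emph{Equality holds when $m$ is the normalized integrand of $Z(w)$.} This choice is allowed because $w\le\gamma/2+\sqrt{s/2}$.

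We take $x=q(s)\in(0,1)$ as a new variable, and set $\theta=q(1-q)/m>0$ and $\eta=\theta\beta\dot w/q\ge0$. Since $\int_0^1\log(x(1-x))\,dx=-2$, we have
\begin{equation}\label{DefL}
\beta\frac{dw}{dx}=-\frac\eta{1-x}\,,\quad\mathcal D=\int_0^1L\,dx\,,\quad L=\theta-1-\log\theta+\frac x{1-x}\,\frac{(\eta-\theta)^2}\theta\ge0\,.
\end{equation}

\noindent\emph{A Young inequality.} For $0\le a\le\sqrt x/2$,
\begin{equation}\label{Young}
a|\eta-1|\le L+\frac{1+x}{4x}a^2+Ca^3x^{-3/2}\,.
\end{equation}
Indeed, let $b=\pm a+\frac{1-x}{4x}a^2$, so that $|b|\le9/16$. We add the inequalities
$$\pm a(\eta-\theta)\le\frac x{1-x}\frac{(\eta-\theta)^2}\theta+\frac{1-x}{4x}a^2\theta\,,\qquad b\theta\le\theta-1-\log\theta-\log(1-b)\,.$$
This gives $\pm a(\eta-1)\le L\mp a-\log(1-b)$, and it remains to expand the logarithm.

\smallskip
\noindent\emph{An integration by parts.} For a continuous $k$ of polynomial growth, set $\bar k(t)=\int_0^\infty k(t+\tau)e^{-\tau}d\tau$ and $d=k-\bar k=-\bar k'$. If $T'(x)=\eta/(1-x)$, then
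\begin{equation}\label{IPP}
k(T)=(1-\eta)\,d(T)-\frac{d}{dx}\big[(1-x)\bar k(T)\big]\,.
\end{equation}
For $k(t)=(1-t)^2$, we have $\bar k=1+t^2$ and $d=-2t$. Unless this choice is specified, $k$ stands for $k_\beta$, so that $\bar k(0)=\bar h(\beta)$. For $0\le t\le2\beta^2/3$ and $\tau\in\mathbb R$,
\begin{equation}\label{Osc}
|k(t+\tau)-k(t)|\le C\omega(\beta)(1+|\tau|)\,,\qquad|d(t)|\le C\omega(\beta)\,.
\end{equation}
For $|\tau|\le\beta^2/6$, the first bound follows by adding up local oscillations. For larger $|\tau|$, it follows from the boundedness of $h$. In particular $d(t)=k(t)-\bar h(\beta)+O(\omega(\beta)t)$ on $[0,1]$. Hence, if $\eps$ is comparable to $\omega(\beta)$,
\begin{equation}\label{Qd}
\frac14\int_0^1\frac{d(t)^2}{t+\eps}\,dt=Q(\beta)+O(\omega(\beta)^2)\,.
\end{equation}
Finally, we write $T_0(x)=\log\frac1{1-x}$, and we record that
\begin{equation}\label{Values}
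\int_0^1T_0\,dx=\int_0^1(1-T_0)^2dx=1\,,\qquad\int_0^1\frac{1+x}xT_0^2\,dx=2+2\zeta(3)\,.
\end{equation}

The next lemma turns a choice of $\eta$ and $\theta$ into a test function.

\begin{lem}\label{LemTest}
Fix $x_1<1$. Let $\eta:(0,1)\to[0,2]$ and $\theta:(0,1)\to[1/2,2]$ be measurable and equal to $1$ on $(x_1,1)$. Let $\mu=\int_0^1(|\eta-1|+|\theta-1|)$ and $T(x)=\int_0^x\eta(y)/(1-y)\,dy$, and let $L$ be as in \eqref{DefL}. For large $\beta$, there is $\gamma=\beta+O(\mu/\beta+e^{-\beta})$ such that
$$\Theta_\infty(\gamma)\ge\int_0^1\Big[k_\beta(T)+\frac{(1-T)^2}{\beta^2}-L\Big]dx-\frac{C\mu^2}{\beta^2}-e^{-\beta}\,.$$
The constants are uniform in $\eta$ and $\theta$. If $\eta,\theta\in L^\infty$ depend continuously on $\beta$, then so does $\gamma$, which thus takes all large values.
\end{lem}

\begin{proof}
Define $x_0\in(x_1,1)$ by $\int_0^{x_0}\frac{x\eta^2}{\theta(1-x)}dx=\beta^2/2$. The integrand equals $T'-1+O(|\eta-1|+|\theta-1|)$. So $T(x_0)=\beta^2/2+x_0+O(\mu)$, and $1-x_0=O(e^{-\beta^2/2})$. On $(0,x_0]$, set
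$$s=\int_x^{x_0}\frac{\theta(y)\,dy}{y(1-y)}\,,\qquad w=\beta+\frac{1-T}\beta\,,$$
and let $\gamma$ be twice the value of $w$ at $x_0$. Then $\gamma=\beta+O(\mu+1-x_0)/\beta$. As a function of $s$, $w$ satisfies $\beta\dot w=x\eta/\theta$ and $\int\dot w^2=1/2$, so $w\in\mathcal W_\gamma$. We apply \eqref{Id} with $q=x/x_0$, that is, $m=x(1-x)/(\theta x_0)$. In the resulting integrals, we replace the factor $x_0$ by $1$ and the interval $(0,x_0)$ by $(0,1)$. Since $\int x^2ds=O(\beta^2)$, this changes them by $O(\beta^4e^{-\beta^2/2})$.
\end{proof}

For the upper bounds we need an a priori estimate. Its proof is a variant of the classical arguments of \cite{Moser} and \cite[Lemma 1]{Adams}.

\begin{lem}\label{LemTail}
We have $Z\le C$ on $\mathcal W_\gamma$. Assume that $Z(w)\ge1/2$, let $m$ be the normalized integrand of $Z(w)$, and view $w$ as a function of $x$. Then
\begin{equation}\label{Tail}
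\gamma\,|w(x)-w(1/2)|\le C\log\frac1{x(1-x)}\qquad\text{for }0<x<1\,.
\end{equation}
\end{lem}

\begin{proof}
Set $\tilde w(\tau)=\tau/\gamma$ on $[0,\sigma]$ and $\tilde w(\sigma+s)=w(s)$ for $s\ge0$. Then $\|\tilde w'\|_{L^2}\le1$, so $Y(\tau)=\tau-\tilde w(\tau)^2\ge0$. The integrand of $Z$ is at most $Ce^{-Y}$. For $\tau\ge16\sigma$, the bound $\tilde w\le\sqrt{\sigma/2}+\sqrt{\tau/2}$ gives $Y\ge\tau/5$. Since $Y(\sigma)=\sigma/2$, the minimum of $Y$ on $[\sigma,\infty)$ is attained at some $\tau_0\le16\sigma$. The unit vectors $e_\tau=\tau^{-1/2}\mathbf 1_{[0,\tau]}$ satisfy
$$\|\tilde w'-e_\tau\|_{L^2}^2\le2-\frac{2\tilde w(\tau)}{\sqrt\tau}\le\frac{2Y(\tau)}\tau\,,\qquad\|e_\tau-e_{\tau_0}\|_{L^2}^2\ge\frac{|\tau-\tau_0|}{\max(\tau,\tau_0)}\,.$$
It follows that $|\tau-\tau_0|\le CY(\tau)$ for all $\tau\ge\sigma$. Hence $\int_\sigma^\infty e^{-Y/2}\le C$, and $Z\le C$. Moreover $\gamma|\tilde w-\sqrt{\tau_0}|\le|\tilde w^2-\tau_0|\le CY$ on $[\sigma,\infty)$. If $Z\ge1/2$, we deduce that $\int_0^1e^{c\gamma|w-\sqrt{\tau_0}|}dx\le C$. This gives \eqref{Tail}, because $w$ is monotone.
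\end{proof}

\begin{proof}[Proof of Proposition \ref{PropInf}]
Under \eqref{Exph}, we will use that, uniformly in $y\in\mathbb R$,
\begin{equation}\label{Taylor}
h(\beta+y/\beta)=h(\beta)-2a_1y\beta^{-4}+o(\beta^{-4})(1+y^4)\,.
\end{equation}

\noindent\textbullet~(1) \emph{Proof of part \textup{(1)}.} With $\eta=\theta=1$, Lemma \ref{LemTest} gives $\Theta_\infty(\gamma)\ge\bar h(\beta)+\beta^{-2}-e^{-\beta}$. In particular, $\liminf\Theta_\infty\ge0$.

Next let $\eps=C_0\omega(\beta)$, with $C_0$ so large that $|d|\le\eps$ on $[0,1]$. Set $X=t+\eps$, and
$$\delta(t)=\frac{d(t)}{2X}\mathbf 1_{[0,1]}(t)\,,\qquad x(t)=1-\exp\Big(-\int_0^t(1+\delta)\Big)\,.$$
Let $T$ be the inverse function of $x(t)$. We apply Lemma \ref{LemTest} with $\eta=1/(1+\delta(T))$, $\theta=1$ and $x_1=1-e^{-3/2}$. Here $\mu\to0$, so $\int_0^1(1-T)^2\to1$. By \eqref{IPP},
$$\int_0^1\big[k(T)-L\big]dx=\bar h(\beta)+\int_0^1\Big[(1-x)\,\delta\,d-\frac{x\,\delta^2}{1+\delta}\Big]dt\,.$$
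On $[0,1]$ we have $\delta=O(\eps/X)$ and $x=X+O\big(X^2+\eps\log(eX/\eps)\big)$. So the last integrand is
$$\frac{d^2}{4X}+O\Big(\eps^2+\frac{\eps^3}{X^2}\log\frac{eX}\eps\Big)\,.$$
By \eqref{Qd}, its integral is $Q(\beta)+O(\omega(\beta)^2)$. Part (1) follows.

\smallskip
\noindent\textbullet~(2) \emph{The lower bound in part \textup{(3)}.} On $(0,x_1)$, take $\theta=1+2\beta^{-2}T_0$ and $\eta=1+\beta^{-2}\frac{1+x}xT_0$. Then $\mu=O(\beta^{-2})$ and $T=T_0+O(\beta^{-2})$. Let $I=\int_0^{x_1}\frac{1+x}xT_0^2\,dx$. By \eqref{Taylor}, by \eqref{IPP} for $(1-t)^2$, and by expanding $L$, we get
\begin{gather*}
\int_0^1k_\beta(T)=h(\beta)+o(\beta^{-4})\,,\qquad\int_0^1(1-T)^2=1+\frac{2I+o(1)}{\beta^2}\,,\\
\int_0^1L=\frac{I+o(1)}{\beta^4}\,.
\end{gather*}
So Lemma \ref{LemTest} gives $\Theta_\infty(\gamma)\ge h(\gamma)+\gamma^{-2}+(I+o(1))\gamma^{-4}$. We let $x_1\to1$ and use \eqref{Values}.

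\smallskip
\noindent\textbullet~(3) \emph{Almost maximizers.} From now on, $w\in\mathcal W_\gamma$ satisfies $\log Z(w)\ge\Theta_\infty(\gamma)-e^{-\gamma}$, $m$ is the normalized integrand of $Z(w)$, and $w$ is viewed as a function of $x$. By point (1), Lemma \ref{LemTail} applies. The equality case of \eqref{Id} gives, for every $\beta>0$,
\begin{equation}\label{Upper}
\log Z(w)+\frac{(\beta-\gamma)^2}2+\mathcal D\le\int_0^1\big[h(w)+(w-\beta)^2\big]dx\,.
\end{equation}
Suppose that $\int_0^1(w-\beta)^2\to0$; by \eqref{Tail}, this holds for $\beta=\int_0^1w$. Then \eqref{Upper} shows that $\Theta_\infty(\gamma)\to0$ and $\beta-\gamma\to0$.

For such a $\beta$ and for $\eps\to0$, set $T=\beta(w(\eps)-w)$. Then $T(\eps)=0$ and $T'=\eta/(1-x)$. By \eqref{Young} with $a=\sqrt\eps/2$,
\begin{equation}\label{Close}
(1-x)|T-T_0|\le2\eps+\int_\eps^1|\eta-1|\le\frac{2\mathcal D}{\sqrt\eps}+C\sqrt\eps\log\frac1\eps\qquad\text{on }[\eps,1)\,.
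\end{equation}
If $\mathcal D=o(\sqrt\eps)$, then \eqref{Close} and \eqref{Tail} give
\begin{equation}\label{Conv}
|T|\le C\log\frac1{x(1-x)}\quad\text{on }(0,1)\,,\qquad T\to T_0\quad\text{in }L^2(0,1)\,.
\end{equation}

\noindent\textbullet~(4) \emph{The upper bound in part \textup{(3)}.} Take $\beta=\int_0^1w$ and $\eps=\gamma^{-3}$. By \eqref{Tail} and \eqref{Taylor}, $\int_0^1h(w)=h(\beta)+o(\gamma^{-4})$. By \eqref{Upper} and point (2), $\mathcal D=O(\gamma^{-2})$. So the right side of \eqref{Close} is $O(\gamma^{-1/2})$, and \eqref{Conv} holds. The mean minimizes the quadratic deviation, so \eqref{IPP} for $(1-t)^2$ gives
$$\beta^2\int_0^1(w-\beta)^2\le\int_0^1(1-T)^2=1+2\int_\eps^{1-\eps}(\eta-1)T+O(\eps\log^2\eps)\,.$$
On $[\eps,1-\eps]$, we use \eqref{Young} with $a=2T/\beta^2=o(\sqrt x)$, and we get
$$\int_0^1(w-\beta)^2-\mathcal D\le\frac1{\beta^2}+\frac{1+o(1)}{\beta^4}\int_\eps^{1-\eps}\frac{1+x}xT^2\,dx+o(\gamma^{-4})\,.$$
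By \eqref{Close}, $\int_\eps^{1/2}(T-T_0)^2dx/x=O(\gamma^{-1}\log\gamma)$. With \eqref{Conv} and \eqref{Values}, the last integral tends to $2+2\zeta(3)$. Finally, by \eqref{Exph},
$$h(\beta)+\beta^{-2}-\tfrac12(\beta-\gamma)^2\le h(\gamma)+\gamma^{-2}+o(\gamma^{-4})\,.$$
Part (3) now follows from \eqref{Upper}.

\smallskip
\noindent\textbullet~(5) \emph{Part \textup{(2)} for $\Phi=h$.} By point (3) and \eqref{Tail}, the set $\{|w-\gamma|>1\}$ carries a fraction $O(e^{-c\gamma})$ of $Z(w)$. Outside this set, $h(w)\le\max_{[\gamma-1,\gamma+1]}h$. It remains to apply part (3) to $g\equiv0$.

\smallskip
\noindent\textbullet~(6) \emph{Part \textup{(2)} for $\Phi=\bar h+Q+C\omega^2$.} Take $\eps=\omega(\gamma)\ge\gamma^{-3/2}$, and define $\beta>1$ by $\beta+1/\beta=w(\eps)$. By \eqref{Tail}, $\int_0^1(w-\beta)^2\le C\gamma^{-2}\log^2\gamma$, so point (3) applies. We have $w=\beta+(1-T)/\beta$ and $h(w)=k(T)$. Since $w\ge\gamma/2$, we also have $T\le2\beta^2/3$.

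We may assume that $\log Z(w)\ge\bar h(\beta)$, since otherwise there is nothing to prove. Then \eqref{Upper}, \eqref{Osc} and \eqref{Tail} give $\mathcal D\le C\eps\log(1/\eps)$. So \eqref{Conv} holds, and $\int_0^1(w-\beta)^2=(1+o(1))\gamma^{-2}$. By \eqref{Upper} and \eqref{Qd}, it suffices to prove that
\begin{equation}\label{Goal}
\int_0^1\big[k(T)-\bar k(0)-L\big]dx\le\frac14\int_0^1\frac{d(t)^2}{t+\eps}\,dt+C\eps^2\,.
\end{equation}

First consider $(0,\eps)$. By Fubini's theorem and \eqref{Young} with $a=x/2$,
$$\int_0^\eps|T|=\int_0^\eps\frac{x\eta}{1-x}\le C\eps^2+C\int_0^\eps L\,.$$
By \eqref{Osc}, $|k(T)-\bar k(0)|\le C\eps(1+|T|)$. So $(0,\eps)$ contributes at most $C\eps^2$ to the left side of \eqref{Goal}.

By \eqref{IPP}, $(\eps,1)$ contributes $\int_\eps^1[(1-\eta)d(T)-L]$. We use \eqref{Young} with $a=|d(T)|+C_1\eps^2/x=O(\eps)$, where $C_1$ is a constant to be chosen. This bounds the contribution by
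\begin{equation}\label{Almost}
\int_\eps^{1/2}\frac{d(T)^2}{4x}\,dx-C_1\eps^2\int_\eps^1\frac{|\eta-1|}x\,dx+C(C_1)\,\eps^2\,.
\end{equation}
Let $X=T+\eps$, so that $X'\ge0$. Almost everywhere on $[\eps,1/2]$,
$$\frac1x\le\frac{X'}X\mathbf 1_{\{X\le1\}}+\frac{|X'-1|}x+\frac{|X-x|}{x^2}\,,$$
as one checks in the three cases $X\le x$, $x<X\le1$ and $X>1$. Since $X(\eps)=\eps$, Fubini's theorem bounds the integral of the last term by that of the middle one. Moreover $|X'-1|\le2|\eta-1|+2x$. Using $|d(T)|\le C\eps$, we obtain
$$\int_\eps^{1/2}\frac{d(T)^2}{4x}\,dx\le\frac14\int_0^1\frac{d(t)^2}{t+\eps}\,dt+C_2\eps^2\Big(1+\int_\eps^1\frac{|\eta-1|}x\,dx\Big)\,,$$
with $C_2$ independent of $C_1$. The choice $C_1=C_2$ in \eqref{Almost} gives \eqref{Goal}.
\end{proof}

\begin{rem}\label{RemSpike}
The term $C\omega^2$ in the upper bound \eqref{Fine} is needed. Start from $g$ as in Corollary \ref{CorBorder}, and fix $b>0$. For each large integer $n$, add to $g$ a smooth nonnegative bump of height $b/n$ and width $e^{-n}$, with its peak at $n+1/n$. Then $\omega=O(1/\gamma)$, and the right side of \eqref{Formula} is still $a_*-a$. Now apply Lemma \ref{LemTest} with $\beta=n$, $\theta=1$ and $\eta=\mathbf 1_{(b/n,1)}$. This flat top gains $(b^2+o(1))/n^2$ and costs $\int L=(b^2+o(1))/(2n^2)$. Hence $\ell\ge a_*-a+b^2/2$.
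\end{rem}

\end{document}
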